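\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{theorem}

\title{\bf Hitchin groupoids and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\SP}[1]{\left\langle #1 \right\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\grd}{\mathcal{G}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Crainic's theorem that the equations of a generalized complex structure integrate to a Hitchin groupoid. It rests on the Poincar\'e lemma along the source fibers and on Cartan's formula.
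\end{abstract}

\tableofcontents

\section{Introduction}

A generalized complex structure \cite{Hi, Gu} consists of a bivector $\pi$, a $(1,1)$-tensor $a$ and a 2-form $\sigma$, subject to four groups of equations. Crainic \cite{Cr} found the global meaning of the first three, called (C1)--(C3) below. When $\pi$ is integrable, (C1) produces a symplectic groupoid $(\Sigma,\omega)$, (C2) produces a multiplicative $(1,1)$-tensor $J$ on $\Sigma$, and (C3) becomes one algebraic identity between $\omega$, $J$ and $\sigma$. The resulting objects are the Hitchin groupoids. We prove the whole of this correspondence again, in both directions (Theorems \ref{t-C1}, \ref{t-C2}, \ref{t-C3} and Corollary \ref{main}).

The proof in \cite{Cr} has two parts. The tensor $J$ comes from the integration theorem for IM forms of \cite{BCWZ}, which is proved there by an infinite-dimensional reduction on a space of paths. Condition (C3) is then treated by combining a study of non-degenerate generalized complex structures with vanishing criteria for multiplicative forms of degrees two and three. We replace both parts. For the first, we observe that the existence problem does not involve the multiplication. It asks for a closed 2-form with prescribed contractions along the fibers of the source map. The Poincar\'e lemma solves this locally, and the local solutions patch because the fibers are simply connected. Multiplicativity comes afterwards, since its defect is a basic form. For the second, we contract a 2-form $R$, and then $dR$, with a Hamiltonian vector field. The results are the two equations of (C3), so (C3) says just that $R$ is basic. Section \ref{sec2} contains the facts about manifolds that we need, and Section \ref{sec3} applies them to groupoids. The existence and uniqueness of the source-simply-connected groupoid of an integrable algebroid is quoted, and serves only to name the groupoid on which we work. No integration theorem for forms, tensors or morphisms is used on that groupoid.

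Several other proofs are known. Sti\'enon and Xu \cite{SX} go through quasi-Lie bialgebroids and the universal lifting theorem, and Bursztyn and Drummond \cite{BD} through the infinitesimal description of all multiplicative tensors. The theorem of \cite{BCWZ} has been reproved by applying Lie's second theorem to tangent and cotangent groupoids \cite{BCO, BC}, by a van Est theorem for the Weil algebra \cite{AC}, and by integrating on a local groupoid and then extending \cite{CMS, BG, FZ}. None of these constructions is needed here. Some of our ideas do come from this literature. The closest in spirit is the van Est argument \cite{AC, LM}, which also exploits the vanishing cohomology of the source fibers; Proposition \ref{extension} can be seen as a low-degree instance of that mechanism, with the complexes removed. Formula (\ref{contr}) is from \cite{BCWZ}, and the characterization of multiplicativity by right-invariant vector fields is in \cite{BD}. The passage from $J$ to the form $\omega_J$, and the derivation of $dt\circ J=a\circ dt$, are Crainic's. Only the proof is offered as new.

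\section{Tensors and forms on manifolds}
\label{sec2}

\subsection{The equations}

We keep the notation of \cite{Cr}. Thus $\sigma_\sharp X=i_X\sigma$, $\eta(\pi^\sharp\xi)=\pi(\xi,\eta)$ and $i_{X\wedge Y}=i_Yi_X$. The transpose of $a$ is $a^*$, and
\begin{align*}
[\xi,\eta]_\pi&=L_{\pi^\sharp\xi}\eta-L_{\pi^\sharp\eta}\xi-d\pi(\xi,\eta)=L_{\pi^\sharp\xi}\eta-i_{\pi^\sharp\eta}d\xi,\\
\mathcal{N}_a(X,Y)&=[aX,aY]+a^2[X,Y]-a([aX,Y]+[X,aY]).
\end{align*}
For a triple $(\pi,a,\sigma)$ on a manifold $M$, we consider the conditions:
\begin{enumerate}
\item[(C1)] $\pi^\sharp[\xi,\eta]_\pi=[\pi^\sharp\xi,\pi^\sharp\eta]$, that is, $\pi$ is Poisson.
\item[(C2)] $a\pi^\sharp=\pi^\sharp a^*$, and
$a^*[\xi,\eta]_\pi=L_{\pi^\sharp\xi}(a^*\eta)-L_{\pi^\sharp\eta}(a^*\xi)-d\pi(a^*\xi,\eta)$.
\item[(C3)] $a^2+\pi^\sharp\sigma_\sharp=-Id$, and $\mathcal{N}_a(X,Y)=\pi^\sharp i_{X\wedge Y}(d\sigma)$.
\end{enumerate}
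Together with a fourth condition (C4), which involves only $a$ and $\sigma$, they express that
\[ \left(\begin{array}{cc} a&\pi^\sharp\\ \sigma_\sharp&-a^*\end{array}\right) \]
is a generalized complex structure \cite{Cr}. This is the motivation for studying them, but it will not be used, and (C4) is not part of the theorem.

A map $F:M_1\rmap M_2$ between manifolds equipped with such triples is \textbf{generalized holomorphic} if it maps $\pi_1$ to $\pi_2$, $dF\circ a_1=a_2\circ dF$ and $F^*\sigma_2=\sigma_1$. We write $\overline{M}$ for $M$ with the triple $(-\pi,a,-\sigma)$.

We need one standard formula for the torsion.

\begin{lemma}\label{torsion}
Let $f$ be a function and $\beta=d(a^*df)$. Then
\[ df(\mathcal{N}_a(X,Y))=\beta(aX,Y)+\beta(X,aY)-d(a^*a^*df)(X,Y). \]
\end{lemma}

\begin{proof}
Add the first two of the following lines and subtract the third:
\begin{align*}
\beta(aX,Y)&=(aX)(aY)f-Y(a^2X)f-(a[aX,Y])f,\\
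\beta(X,aY)&=X(a^2Y)f-(aY)(aX)f-(a[X,aY])f,\\
d(a^*a^*df)(X,Y)&=X(a^2Y)f-Y(a^2X)f-(a^2[X,Y])f.
\end{align*}
\end{proof}

\subsection{Hitchin pairs}

Let $\omega$ be a symplectic form. A $(1,1)$-tensor $J$ \textbf{commutes} with $\omega$ if $\omega(Jv,w)=\omega(v,Jw)$. Setting $\omega_J(v,w)=\omega(Jv,w)$ identifies such tensors with 2-forms.

\begin{definition}
$(\omega,J)$ is a \textbf{Hitchin pair} if $J$ commutes with $\omega$ and $d\omega_J=0$. Its \textbf{twist} is $-(\omega+J^*\omega)$, where $(J^*\omega)(v,w)=\omega(Jv,Jw)$. Its triple consists of the bivector given by $\omega_\sharp^{-1}$, the tensor $J$, and the twist.
\end{definition}

\begin{lemma}\label{lagr}
If $J$ commutes with $\omega$, then a Lagrangian subspace $\Lambda$ is preserved by $J$ if and only if $\omega_J$ vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
$\omega_J$ vanishes on $\Lambda$ exactly when $J\Lambda$ lies in the $\omega$-orthogonal of $\Lambda$, which is $\Lambda$.
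\end{proof}

\subsection{Closed 2-forms along a submersion}

Let $p:N\rmap M$ be a submersion with a section $e:M\rmap N$. We do not assume that $N$ is Hausdorff. A vector is \textbf{vertical} if it lies in $\ker(dp)$. A \textbf{box} is an open set $U\cong O\times D$, with $O$ open in $M$ and $D$ an open ball around $0$ in a Euclidean space, on which $p$ is the projection $(x,y)\mapsto x$. The sets $\{x\}\times D$ are its \textbf{plaques}. We first recall the usual criterion for a form to be basic.

\begin{lemma}\label{basic}
Assume that $p$ has connected fibers. If a form $\theta$ satisfies $i_V\theta=0$ and $i_Vd\theta=0$ for all vertical $V$, then $\theta=p^*e^*\theta$.
\end{lemma}

\begin{proof}
The first condition says that $\theta_n$ is the pull-back of an element $c(n)$ of $\Lambda^\bullet T^*_{p(n)}M$. In a box, the second says that $c$ does not depend on $y$. So $c$ is constant on each fiber, and $c(e(x))=(e^*\theta)_x$.
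\end{proof}

Now let $\nu:\ker(dp)\rmap T^*N$ be a bundle map. A 2-form $B$, defined on an open subset of $N$, is an \textbf{extension} of $\nu$ if $i_VB=\nu(V)$ for all vertical $V$. Extensions exist near every point if and only if $\nu(V)(W)$ is skew-symmetric in the vertical vectors $V$ and $W$. Indeed, in a box one can then complete the definition of $B$ by letting it vanish on the slices $O\times\{y\}$.

\begin{proposition}\label{extension}
Assume that the fibers of $p$ are connected and simply connected, and that near each point $\nu$ has an extension $B$ with
\begin{equation}\label{VW}
i_Wi_VdB=0\quad\text{for all vertical } V,W.
\end{equation}
Then $\nu$ has a unique closed extension $\Omega$, defined on all of $N$, with $e^*\Omega=0$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{basic}.

{\it Local existence.} Take a box $U$ on which $B$ is defined. Put $h_\tau(x,y)=(x,\tau y)$ and $E=\sum y^j\partial/\partial y^j$, and let
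$H\theta=\int_0^1h_\tau^*(i_E\theta)\,d\tau/\tau$ be the homotopy operator of the Poincar\'e lemma. Then
\[ B=dHB+HdB+h_0^*B. \]
Vertical vectors contract to zero with $h_0^*B$. They also contract to zero with $HdB$, by (\ref{VW}), because $E$ is vertical and $h_\tau$ preserves the fibers. Hence $\Omega_U=dHB$ is a closed extension on $U$. From now on we use only boxes carrying such an $\Omega_U$.

{\it Continuation along a fiber.} By Lemma \ref{basic}, applied in small boxes, the germs of closed extensions at $(x,y)\in U$ are exactly the germs of
\begin{equation}\label{sheets}
\Omega_U+p^*\gamma,
\end{equation}
where $\gamma$ is a germ at $x$ of a closed 2-form on $M$, and $\gamma$ is uniquely determined. Hence the germs of closed extensions at the points of $p^{-1}(x)$, with the sheaf topology, form a covering space of $p^{-1}(x)$, whose sheets over a plaque are labelled by $\gamma$. At $e(x)$, exactly one germ is killed by $e^*$, namely that of $\Omega_U-p^*e^*\Omega_U$. As the fiber is simply connected, the covering has a unique continuous section $n\mapsto\Omega^n$ through this germ. Doing this for every $x$, we obtain a germ $\Omega^n$ at each $n\in N$, with the property:
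\begin{quote}
$(*)$ if (\ref{sheets}) represents $\Omega^n$ at one point of a plaque, then it does so at every point of that plaque.
\end{quote}

{\it Patching.} Call $n$ good if a single form represents $\Omega^{n'}$ for all $n'$ near $n$. The point $e(x)$ is good: the form $\Omega_U-p^*e^*\Omega_U$ represents $\Omega^{e(x')}$ for all $x'$ near $x$, and $(*)$ applies. If a point $(x,y)$ of a box is good, then a single form (\ref{sheets}) represents $\Omega^{(x',y)}$ for all $x'$ near $x$, so by $(*)$ the whole plaque $\{x\}\times D$ is good. The good points of a fiber therefore form a non-empty open and closed subset. So every point is good, and the $\Omega^n$ are the germs of the required form.
\end{proof}

\section{Passing to groupoids}
\label{sec3}

\subsection{Multiplicative 2-forms}

Let $\grd$ be a Lie groupoid over $M$, possibly non-Hausdorff. We denote its source, target, unit map and inversion by $s,t,\varepsilon,\iota$, and its multiplication by $m:\grd^{(2)}\rmap\grd$, where $\grd^{(2)}=\{(g,h):s(g)=t(h)\}$. Its Lie algebroid is $A=\ker(ds)|_M$, with anchor $\rho=dt|_A$. A section $\alpha$ of $A$ defines a right-invariant vector field $\alpha^r$, which is $t$-related to $\rho(\alpha)$. These vector fields span $\ker(ds)$, and $[\alpha^r,\beta^r]=[\alpha,\beta]^r$.

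As in \cite{Cr}, {\it all groupoids have connected and simply connected source fibers}. An algebroid is \textbf{integrable} if it comes from a Lie groupoid. It then comes from one with such fibers, which is unique up to a unique isomorphism inducing the identity on the algebroid \cite[Section 6.3]{MM}.

A form $\Omega$ on $\grd$ is \textbf{multiplicative} if $\delta\Omega:=m^*\Omega-\pr_1^*\Omega-\pr_2^*\Omega$ vanishes. A $(1,1)$-tensor $J$ is \textbf{multiplicative} if $J\times J\times J$ preserves the tangent spaces of the graph of $m$. An \textbf{IM form} is a bundle map $u:A\rmap T^*M$ with
\begin{align}
\SP{u(\alpha),\rho(\beta)}&=-\SP{u(\beta),\rho(\alpha)},\label{IM1}\\
u([\alpha,\beta])&=L_{\rho(\alpha)}u(\beta)-i_{\rho(\beta)}du(\alpha).\label{IM2}
\end{align}
We begin by deducing the result of \cite{BCWZ} on which \cite{Cr} relies.

\begin{proposition}\label{IM}
The relation
\begin{equation}\label{contr}
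i_{\alpha^r}\Omega=t^*u(\alpha),\qquad\alpha\in\Gamma(A),
\end{equation}
is a 1-1 correspondence between closed multiplicative 2-forms $\Omega$ on $\grd$ and IM forms $u$ on $A$. Such forms satisfy $\varepsilon^*\Omega=0$ and $\iota^*\Omega=-\Omega$.
\end{proposition}

\begin{proof}
The submersion $\pr_2:\grd^{(2)}\rmap\grd$ has connected fibers and the section $e(h)=(\varepsilon(t(h)),h)$. Its vertical spaces are spanned by the vector fields $(\alpha^r,0)$, which are $m$-related to $\alpha^r$. For any 2-form $\Omega$ we thus have
\begin{equation}\label{delta}
i_{(\alpha^r,0)}\delta\Omega=m^*(i_{\alpha^r}\Omega)-\pr_1^*(i_{\alpha^r}\Omega),\qquad
e^*\delta\Omega=-t^*\varepsilon^*\Omega.
\end{equation}
Suppose that $\delta\Omega=0$. The second equation gives $\varepsilon^*\Omega=0$. The first, pulled back by $e$, gives (\ref{contr}) with $u(\alpha)=\varepsilon^*(i_{\alpha^r}\Omega)$. Pulling back $\delta\Omega$ by $g\mapsto(g,g^{-1})$ gives $\iota^*\Omega=-\Omega$. Conversely, suppose that $\Omega$ is closed, $\varepsilon^*\Omega=0$, and (\ref{contr}) holds for some $u$. Since $t\circ m=t\circ\pr_1$, both expressions in (\ref{delta}) vanish, and $\delta\Omega=0$ by Lemma \ref{basic}.

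It remains to see that a bundle map $u$ is IM if and only if (\ref{contr}) has a closed solution with $\varepsilon^*\Omega=0$, and that this solution is unique. This is the extension problem for $p=s$ and $\nu(\alpha^r)=t^*u(\alpha)$. As $\nu(\alpha^r)(\beta^r)=t^*\SP{u(\alpha),\rho(\beta)}$, local extensions $B$ exist exactly when (\ref{IM1}) holds. For any of them, Cartan's formulas give
\begin{align*}
i_{\beta^r}i_{\alpha^r}dB&=L_{\alpha^r}i_{\beta^r}B-i_{\beta^r}d\,i_{\alpha^r}B-i_{[\alpha^r,\beta^r]}B\\
&=t^*\big(L_{\rho(\alpha)}u(\beta)-i_{\rho(\beta)}du(\alpha)-u([\alpha,\beta])\big).
\end{align*}
So the existence of a closed extension forces $u$ to be IM. If $u$ is IM, then (\ref{VW}) holds and Proposition \ref{extension} applies.
\end{proof}

\subsection{The meaning of (C1)}

A Poisson bivector $\pi$ is \textbf{integrable} if the algebroid $(T^*M,\pi^\sharp,[\cdot,\cdot]_\pi)$ is. A \textbf{symplectic groupoid} is a groupoid with a multiplicative symplectic form. The next result is classical \cite{CDW, MX}. We include its proof, which is now short.

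\begin{theorem}\label{t-C1}
There is a natural 1-1 correspondence between:
\begin{enumerate}
\item[(i)] integrable bivectors $\pi$ on $M$ satisfying (C1).
\item[(ii)] symplectic groupoids $(\Sigma,\omega)$ over $M$, up to isomorphism over $M$.
\end{enumerate}
Here $\Sigma$ integrates $T^*M$, and
\begin{equation}\label{omega}
i_{\xi^r}\omega=t^*\xi,\qquad\xi\in\Omega^1(M).
\end{equation}
Moreover, $(t,s):\Sigma\rmap M\times\overline{M}$ is a Poisson map.
\end{theorem}

\begin{proof}
Given $\pi$, the identity of $T^*M$ is an IM form, so there is a unique closed multiplicative $\omega$ satisfying (\ref{omega}). If $v\in\ker\omega$, then $dt(v)=0$ by (\ref{omega}). Hence $d\iota(v)$ lies in $\ker(ds)$, and is a value of some $\xi^r$. It also lies in $\ker\omega$, because $\iota^*\omega=-\omega$. By (\ref{omega}) it is zero, so $\omega$ is symplectic.

Given $(\Sigma,\omega)$, its IM form $u$ is injective, by (\ref{contr}). Since $M$ is isotropic, $\dim M\leq\operatorname{rank}A$, so $u$ is an isomorphism. Use it to identify $A$ with $T^*M$. Then (\ref{IM1}) says that $\rho=\pi^\sharp$ for a bivector $\pi$, and (\ref{IM2}) says that the bracket is $[\cdot,\cdot]_\pi$. The anchor preserves brackets, which is (C1). The two constructions are inverse to each other by the uniqueness in Proposition \ref{IM}.

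Finally, $\omega_\sharp^{-1}(t^*\xi)=\xi^r$, which $(t,s)$ maps to $(\pi^\sharp\xi,0)$. Applying $\iota$, we get $\omega_\sharp^{-1}(s^*\xi)=-\iota_*\xi^r$, which $(t,s)$ maps to $(0,-\pi^\sharp\xi)$.
\end{proof}

\subsection{The meaning of (C2)}

\begin{theorem}\label{t-C2}
Let $(\Sigma,\omega)$ be the symplectic groupoid of an integrable Poisson bivector $\pi$. There is a natural 1-1 correspondence between:
\begin{enumerate}
\item[(i)] $(1,1)$-tensors $a$ on $M$ satisfying (C2).
\item[(ii)] multiplicative $(1,1)$-tensors $J$ on $\Sigma$ such that $(\omega,J)$ is a Hitchin pair.
\end{enumerate}
Corresponding tensors satisfy
\begin{equation}\label{related}
i_{\xi^r}\omega_J=t^*(a^*\xi),\qquad dt\circ J=a\circ dt,\qquad ds\circ J=a\circ ds.
\end{equation}
\end{theorem}

\begin{proof}
For $u=a^*$, equation (\ref{IM1}) is the first equation of (C2). Equation (\ref{IM2}) is the second, because
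$L_{\pi^\sharp\eta}(a^*\xi)+d\pi(a^*\xi,\eta)=i_{\pi^\sharp\eta}d(a^*\xi)$.
By Proposition \ref{IM}, the tensors in (i) therefore correspond to the closed multiplicative 2-forms on $\Sigma$. Each of these is $\omega_J$ for a unique $J$ commuting with $\omega$.

If $\dim M=n$, the graph of $m$ is an isotropic submanifold of dimension $3n$ in $(\Sigma^3,\omega\oplus\omega\oplus-\omega)$, so it is Lagrangian. By Lemma \ref{lagr}, $J$ is multiplicative if and only if $\omega_J$ is. This gives the correspondence and the first equation in (\ref{related}). The second follows from
\[ \xi(dt(Jv))=\omega(\xi^r,Jv)=\omega_J(\xi^r,v)=\xi(a\,dt(v)). \]
Since $\iota$ reverses the signs of both $\omega$ and $\omega_J$, its differential commutes with $J$. The third equation now follows from $s=t\circ\iota$.
\end{proof}

\subsection{The meaning of (C3)}

\begin{theorem}\label{t-C3}
Let $(\pi,a)$ satisfy (C1) and (C2), with $\pi$ integrable, and let $(\Sigma,\omega,J)$ correspond to it. For a 2-form $\sigma$ on $M$, the following are equivalent:
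\begin{enumerate}
\item[(i)] (C3) holds.
\item[(ii)] The twist of $(\omega,J)$ is $t^*\sigma-s^*\sigma$.
\item[(iii)] $(t,s):\Sigma\rmap M\times\overline{M}$ is generalized holomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t-C1} and (\ref{related}), the map $(t,s)$ always respects the bivectors and the $(1,1)$-tensors. It respects the 2-forms exactly when (ii) holds. So (ii) and (iii) are equivalent.

Condition (ii) is the vanishing of
\[ R=\omega+J^*\omega+t^*\sigma-s^*\sigma. \]
Fix a function $f$ on $M$, and put $V=(df)^r$, $Z=\pi^\sharp df$ and $\beta=d(a^*df)$. The vector field $V$ is $t$-related to $Z$ and $s$-related to $0$. By (\ref{omega}) and (\ref{related}),
\[ i_V\omega=t^*df,\qquad i_V\omega_J=t^*(a^*df),\qquad L_V\omega=0,\qquad L_V\omega_J=t^*\beta. \]
Let $v,w$ be tangent vectors at a point of $\Sigma$, and put $X=dt(v)$, $Y=dt(w)$. The last two equations give $\omega((L_VJ)v,w)=\beta(X,Y)$. Using $dt\circ J=a\circ dt$, we find
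\begin{align*}
(i_VJ^*\omega)(v)&=\omega_J(V,Jv)=df(a^2X),\\
(L_VJ^*\omega)(v,w)&=\omega((L_VJ)v,Jw)+\omega(Jv,(L_VJ)w)=\beta(X,aY)+\beta(aX,Y).
\end{align*}
Consequently
\begin{align*}
i_VR&=t^*(df+a^*a^*df+i_Z\sigma),\\
(L_VR)(v,w)&=\beta(aX,Y)+\beta(X,aY)+(L_Z\sigma)(X,Y).
\end{align*}
By Cartan's formula $i_VdR=L_VR-d\,i_VR$ and Lemma \ref{torsion},
\[ (i_VdR)(v,w)=df(\mathcal{N}_a(X,Y))+d\sigma(Z,X,Y). \]
Since $\xi(Z)=-df(\pi^\sharp\xi)$ for every covector $\xi$, our formulas for $i_VR$ and $i_VdR$ read
\begin{align}
(i_VR)(v)&=df\big(X+a^2X+\pi^\sharp\sigma_\sharp X\big),\label{key1}\\
(i_VdR)(v,w)&=df\big(\mathcal{N}_a(X,Y)-\pi^\sharp i_{X\wedge Y}(d\sigma)\big).\label{key2}
\end{align}
If $R=0$, these give (C3), because $f$ is arbitrary and $t$ is a surjective submersion. Conversely, assume (C3). The vector fields $V$ span $\ker(ds)$, so (\ref{key1}), (\ref{key2}) and Lemma \ref{basic} give $R=s^*\varepsilon^*R$. Now $M$ is Lagrangian and $\varepsilon^*\omega_J=0$, so $J$ preserves $TM$ by Lemma \ref{lagr}. Thus $\varepsilon^*(J^*\omega)=0$. Also $\varepsilon^*\omega=0$ and $t\circ\varepsilon=s\circ\varepsilon$. Hence $\varepsilon^*R=0$, and $R=0$.
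\end{proof}

\begin{definition}
A \textbf{Hitchin groupoid} over $M$ is a groupoid $\Sigma$ with a Hitchin pair $(\omega,J)$ and a 2-form $\sigma$ on $M$, such that $\omega$ and $J$ are multiplicative and the twist of $(\omega,J)$ is $t^*\sigma-s^*\sigma$.
\end{definition}

The three theorems together give Crainic's correspondence.

\begin{corollary}\label{main}
Triples $(\pi,a,\sigma)$ on $M$ satisfying (C1), (C2) and (C3), with $\pi$ integrable, are in natural 1-1 correspondence with Hitchin groupoids over $M$, up to isomorphism over $M$.
\end{corollary}

\subsection{Final remarks}

\begin{remark}
In the 2004 version of \cite{Cr}, condition (ii) of Theorem \ref{t-C3} is displayed as $\omega+J^*\omega=t^*\sigma-s^*\sigma$, while the proof there compares $t^*\sigma-s^*\sigma$ with the twist, as we do. The displayed version is ours with $\omega$ replaced by $-\omega$, that is, with $s$ rather than $t$ as the Poisson map. With the normalization (\ref{omega}), our sign is forced. To see this, let $\omega_0$ be a symplectic form on $M=\mathbb{R}^2$ with inverse $\pi$, and take $a=0$ and $\sigma=-\omega_0$. Then $\Sigma=M\times M$, $J=0$, and $\omega+J^*\omega=t^*\omega_0-s^*\omega_0=s^*\sigma-t^*\sigma$.
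\end{remark}

\begin{remark}
The simple connectivity of the source fibers was used once, to continue germs in Proposition \ref{extension}. The passage from $(\omega,J)$ to $(\pi,a)$, and the proof of Theorem \ref{t-C3}, apply without change to any groupoid with connected source fibers that carries a multiplicative Hitchin pair.
\end{remark}

\end{document}
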